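\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\avg}{avg}

\title[An epiperimetric inequality at frequency $7/2$]{A logarithmic epiperimetric inequality for half-space solutions of frequency $7/2$ in the thin obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a logarithmic epiperimetric inequality near every $7/2$-homogeneous half-space solution of the thin obstacle problem, in dimensions four to seven. No nondegeneracy or integrability is assumed. It follows that such a blow-up, and in particular the cylindrical profile $\operatorname{Re}(x+i|y|)^{7/2}$, is unique at every point where it occurs. We also show that, in every dimension, the half-space solutions are isolated among the $7/2$-homogeneous solutions. Uniqueness and isolation were proved by Savin and Yu in dimension three.
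\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Write the points of $\R^{n+1}$ as $X=(z,x,y)\in\R^{n-1}\times\R\times\R$. A function $u$, even in $y$, solves the thin obstacle problem in $B_1$ if
\begin{equation}\label{top}
\Delta u\le 0\ \text{ in }B_1,\qquad u\ge0\ \text{ on }\{y=0\},\qquad \Delta u=0\ \text{ in }B_1\setminus\Lambda(u),
\end{equation}
where $\Lambda(u)=\{u=0\}\cap\{y=0\}$ is the contact set. Solutions are $C^{1,1/2}$ on each side of $\{y=0\}$, by \cite{AC}. At a contact point $X_0$, the rescalings $u(X_0+r\,\cdot)$, normalized in $L^2(\partial B_1)$, converge along subsequences to homogeneous solutions, called blow-ups \cite{ACS}. Their common degree $\lambda$ is the frequency at $X_0$, and we write $X_0\in\Lambda_\lambda(u)$. The two basic questions are which blow-ups exist and whether they depend on the subsequence.

\subsection{Homogeneous solutions: state of the art}
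In the plane, the frequencies are the positive integers and the numbers $2j-1/2$. In higher dimension the following is known.
\begin{itemize}
\item The solutions of frequency $3/2$, $2j$ and $2j+1$ are classified in \cite{ACS}, \cite{GP} and \cite{FRS}, respectively.
\item No frequency lies in $(2j,2j+1)$, but non-planar frequencies exist in $\R^3$; see \cite{FSa}.
\item The first planar frequency without a classification is $7/2$. In $\R^3$, Savin and Yu \cite{SY} proved that the half-space solutions are isolated among the solutions of this frequency.
\end{itemize}

\subsection{Uniqueness of blow-ups: state of the art}
\begin{itemize}
\item \emph{Frequency $3/2$ and integer frequencies.} Uniqueness holds at every point \cite{ACS,GP,FRS}. Rates at the integers are obtained in \cite{SY2}, and through epiperimetric inequalities in \cite{CSV} (even frequencies) and \cite{CV} (odd frequencies).
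\item \emph{Frequencies $2j-1/2$, $j\ge2$.} Uniqueness holds at $\mathcal H^{n-1}$-almost every point \cite{CSV3}; see \cite{FSe} for finer results outside a lower-dimensional set.
\item \emph{Frequency $7/2$ in $\R^3$.} Half-space blow-ups are unique \cite{SY}. The proof uses that the edge of the half-space meets the sphere in only two points, and the authors remark that the restriction on the dimension seems crucial.
\end{itemize}

\subsection{Main results}
Let $\cP$ be the compact set of $7/2$-homogeneous solutions of unit $L^2(\partial B_1)$ norm which, after a rotation of $\{y=0\}$, vanish on the slit $\{x\le0,\ y=0\}$ and are harmonic outside it. By \eqref{vP} below, their traces on $\{y=0\}$ are the functions $x_+^{3/2}(\alpha x^2+\ell(z)x+b(z))$, with $\ell$ linear and $b$ quadratic, such that
\[
\alpha x^2+\ell x+b\ge0\qquad\text{and}\qquad (7\alpha+\tfrac25\Delta b)x^2+5\ell x+3b\ge0 .
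\]
Both quadratic forms may degenerate. The free boundary on the sphere can therefore contain non-isolated points of frequency $2$, $3$ or $7/2$. The extreme case $b=0$ is the planar solution $\operatorname{Re}(x+i|y|)^{7/2}$. Denote the Weiss energy by
\[
W(u)=\int_{B_1}|\nabla u|^2-\frac72\int_{\partial B_1}u^2 .
\]

\begin{theorem}[Logarithmic epiperimetric inequality]\label{t:epi}
Let $3\le n\le6$. There are $\delta,\kappa>0$ and $\gamma\in(0,1)$, depending only on $n$, with the following property. Let $c\in H^1(B_1)$ be $7/2$-homogeneous, even in $y$ and nonnegative on $\{y=0\}$. Suppose that $\dist_{L^2(\partial B_1)}(c,\cP)\le\delta$ and $0\le W(c)\le1$. Then there is $\tilde c\in H^1(B_1)$, even in $y$, nonnegative on $\{y=0\}$ and equal to $c$ on $\partial B_1$, such that
\[
W(\tilde c)\le\big(1-\kappa W(c)^\gamma\big)W(c).
\]
\end{theorem}

\begin{theorem}[Uniqueness and rate of convergence]\label{t:uniq}
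Let $3\le n\le6$ and let $u$ solve \eqref{top}. If one blow-up of $u$ at $0$ belongs to $\cP$, then it is the only one. Moreover, for a positive multiple $p$ of it and all small $r$,
\[
\|r^{-7/2}u(r\,\cdot)-p\|_{L^2(\partial B_1)}\le C|\log r|^{-\frac{1-\gamma}{2\gamma}} .
\]
\end{theorem}

\begin{corollary}\label{c:cover}
Let $3\le n\le 6$. The points with a blow-up in $\cP$ form a relatively open subset of $\Lambda_{7/2}(u)$, which is locally contained in a $C^1$ hypersurface of $\{y=0\}$.
\end{corollary}

\begin{theorem}[Isolation]\label{t:iso}
For every $n\ge3$ there is $\delta>0$ such that every $7/2$-homogeneous solution of unit norm within $L^2(\partial B_1)$-distance $\delta$ of $\cP$ belongs to $\cP$. In particular, if one blow-up at a point belongs to $\cP$, then all do.
\end{theorem}

We do not treat higher frequencies, and we do not decide whether $\cP$ contains all the normalized solutions of frequency $7/2$. Uniqueness for $n\ge7$ remains open. The bound $n\le6$ is used once, in \eqref{dim}: the energy of the relevant tail diverges logarithmically around a subspace of codimension five in the edge.

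\subsection{Plan of the paper}
In Section~\ref{s:prel} we write an approximate solution as a Jacobi field of the slit plus the potential of a positive measure $\mu$.

In Section~\ref{s:id} we stretch the solution along the edge. This produces a Pohozaev identity in which the third moment of $\mu$ has a favorable sign. The sign replaces any analysis of the degenerate points away from the edge.

Section~\ref{s:iso} bounds $\mu$ by the gradient of the energy and proves Theorem~\ref{t:iso}. The Jacobi fields, their singular counterparts, and the planar problem with data at infinity, posed at antipodal points of the edge, all come from \cite{SY}.

In Section~\ref{s:loj} we prove a \L ojasiewicz inequality. We stretch only along the approximate kernel of $b$, and use a cancellation between antipodal points at all scales. Splitting the proof into a distance bound and an energy bound follows the pattern of \cite{CM}.

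Section~\ref{s:epi} contains the remaining proofs. The passage from a constrained \L ojasiewicz inequality to an epiperimetric inequality is an idea of \cite{CSV2}.

\subsection{Notations}
We assume $n\ge3$ and set $\beta=n+6$. We write $\zeta=x+iy=re^{i\vartheta}$, with $|\vartheta|\le\pi$, and $U_\nu=r^\nu\cos\nu\vartheta$. We set $S=\partial B_1$, $S'=S\cap\{y=0\}$, $\Sigma=S\cap\{r=0\}$ and $\omega=z/|z|$. Functions on $S$ are even in $y$. Unless otherwise stated, they are extended $7/2$-homogeneously, and $\nabla,\Delta$ act on the extension. We write $\|\cdot\|$ for the $L^2(S)$ norm, also for polynomials, and
\[
[\phi]=\int_S\frac{|\phi|}r,\qquad \|\phi\|_*^2=\int_S\big(\phi^2+|\nabla_z\phi|^2+r^2|\nabla\phi|^2\big).
\]
Finally, $\Pi_N$ is the projection on the spherical harmonics of degree at most $N$ in $\omega$.

\section{Preliminaries}\label{s:prel}
\subsection{Approximate solutions}
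Let
\[
\cF(u,\phi)=\int_S\Big(\nabla_Su\cdot\nabla_S\phi-\tfrac72\big(n+\tfrac52\big)u\phi\Big),\qquad \cF(u)=\cF(u,u)=\beta W(u).
\]
We call $u\in H^1(S)$ an \emph{approximate solution with error $\eps=\|h\|$} if $u\ge0$ on $S'$ and $\cF(u,\phi-u)\ge\int_Sh(\phi-u)$ whenever $\phi\ge0$ on $S'$. Here $h$ is the restriction to $S$ of a polynomial of degree at most $3$, even in $y$; we extend it $3/2$-homogeneously.

Near a point of $S'$, the Cauchy--Kovalevskaya theorem gives $u_h=O(\eps y^2)$ with $\Delta u_h=h$. Then $u+u_h$ solves \eqref{top}, so the usual local regularity theory applies to $u$. With $f=u|_{y=0}$ and $g=-\partial_yu|_{y=0^+}$ we have
\begin{equation}\label{EL}
\cF(u,\phi)=2\int_{S'}g\phi+\int_Sh\phi,\qquad f\ge0,\quad g\ge0,\quad fg=0 .
\end{equation}

\subsection{The slit problem}
A \emph{test function} is a continuous $\psi\in H^1(S)$ which vanishes on the slit and satisfies $|\Delta\psi|\le C/r$ outside it. The symbol $\Delta\psi$ always denotes the Laplacian outside the slit, and $g_\psi=-\partial_y\psi|_{y=0^+}$.

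By separation of variables, the space $\cV$ of harmonic test functions is parametrized by the cubic forms $P=\alpha x^3+\ell(z)x^2+b(z)x+k(z)$, through
\[
v_P=\big(\alpha+\tfrac{\Delta b}{10}\big)U_{7/2}+\big(\ell+\tfrac{\Delta k}{6}\big)U_{5/2}+\big(b-\tfrac{\Delta b}{10}r^2\big)U_{3/2}+\big(k-\tfrac{\Delta k}{6}r^2\big)U_{1/2}.
\]
On $\{y=0\}$,
\begin{equation}\label{vP}
v_P=x_+^{1/2}P,\qquad g_{v_P}=-\tfrac12x_-^{-1/2}P^*,\qquad P^*=(7\alpha+\tfrac25\Delta b)x^3+(5\ell+\tfrac23\Delta k)x^2+3bx+k,
\end{equation}
where $x_-^{-1/2}=|x|^{-1/2}\mathbf 1_{x<0}$. We set $\hat P=P$ for $x>0$ and $\hat P=P^*$ for $x<0$.

Given an approximate solution, write $u=v+w$ with $v=v_P\in\cV$ and $w\perp\cV$ in $L^2(S)$. Define
\[
\mu=\big(x_+^{1/2}g+\tfrac12x_-^{-1/2}f\big)\mathcal H^{n-1}|_{S'},\qquad M_j=\int|x|^j\,d\mu,\qquad\sigma=M_0+\eps .
\]
Let $M_j^\pm$ be the contributions of $\{\pm x>0\}$, and let $m$ be the image of $\mu$ on $\Sigma$ under $\omega$. For a test function $\psi$, Green's formula gives
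\begin{equation}\label{green}
\cS(\psi):=\int_{S'}(g\psi-fg_\psi)=-\frac12\int_S(w\Delta\psi+h\psi),
\end{equation}
where $w$ may be replaced by $u$. We also use the Euclidean version of \eqref{green}, for compactly supported $\psi$. For every cubic form $Q$ we get
\begin{equation}\label{crit}
\cS(v_Q)=\int\hat Q\,d\mu=O(\eps\|Q\|),\qquad\text{and in particular}\qquad M_3^+=7M_3^-+O(\eps).
\end{equation}
Since $fg=0$, for smooth $\chi$ we also have
\begin{equation}\label{energy}
\cF(w,\chi w)=-2\int\chi\sgn(x)\hat P\,d\mu+\int_Sh\chi w .
\end{equation}

Let $\nu$ be a finite measure on $\Sigma$. Remove its components of degree $1$ and $3$, and let $H_\nu$ be the $4$-homogeneous harmonic extension of the rest to $\{(z,r):r>0\}$, with no components of these two degrees. It exists because the harmonic quartics that are odd in $r$ involve only these degrees. Set
\[
E\nu=\frac2\pi H_\nu\,U_{-1/2},\qquad D\nu=-\partial_rH_\nu|_{r=0}.
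\]
Then $E\nu$ is harmonic outside the slit and orthogonal to $\cV$. If $\nu$ is a quartic form, then $H_\nu$ is a polynomial even in $r$, so $D\nu=0$. In general $\int_\Sigma\nu D\nu$ is the spherical Weiss energy of $H_\nu$ at frequency $4$, which is coercive on the components of degree at least $5$. Hence
\begin{equation}\label{Dpos}
\int_\Sigma\nu D\nu\ge c\,\|\nu-\Pi_4\nu\|_{L^2(\Sigma)}^2 .
\end{equation}

\begin{lemma}\label{l:lin}
For every $s\in(0,1)$,
\[
[E\nu]\le C|\nu|(\Sigma),\qquad[w-Em]\le C(M_{1/2}+\eps),\qquad[w]\le C\sigma,\qquad\int_{S\cap\{r\le s\}}|w|\le C\sigma s^{3/2}.
\]
Moreover, there is $\theta_n\in(0,1)$ such that, for all $\phi$,
\begin{equation}\label{nash}
\|\phi\|\le C\|\phi\|_*^{1-\theta_n}[\phi]^{\theta_n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $|\Phi|\le1/r$. After subtracting its projection on $\cV$, we can solve $\Delta\psi=\Phi$ with $\psi$ bounded in $H^1$. Consider a ball $B_s(X_0)$ centered on the edge. An even harmonic function vanishing on the slit equals a multiple of $U_{1/2}$ up to $O(|X-X_0|^{3/2})$. The solution with right-hand side $\Phi$ and zero boundary data is bounded by $C(s-r)$. The usual iteration gives $|\psi-A(X_0)U_{1/2}|\le C|X-X_0|$, with $A$ continuous and $|A|\le C$. By gradient estimates at scale $r$,
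\[
\psi=A(\omega)x_+^{1/2}+O(x_+),\qquad g_\psi=-\tfrac12A(\omega)x_-^{-1/2}+O(\mathbf 1_{x<0})\qquad\text{on }S'.
\]
Adding an element of $\cV$, we make $A$ orthogonal to the cubics. Green's formula gives $\int_S(E\nu)\Delta\psi=-2\int A\,d\nu$, while $\cS(\psi)=\int A\,dm+O(M_{1/2})$. The first three estimates follow from \eqref{green} by duality.

For the fourth, take $|\Phi|\le s^{-3/2}\mathbf 1_{r\le s}$. In the slit plane, the solution of $-\Delta\Psi=\mathbf 1_{B_2}$ that decays at infinity satisfies $0\le\Psi\le CU_{1/2}$. Using $s^{1/2}\Psi(\zeta/s)$ as a local barrier we get $|\psi|\le CU_{1/2}$. Thus $|\cS(\psi)|\le CM_0$.

For \eqref{nash}, rescale $\zeta$ to unit size on each region $\{r\simeq2^{-j}\}$, apply Nash's inequality, and sum using H\"older's inequality.
\end{proof}

\subsection{Choice of the slit}
We always choose the $x$-axis so that $M_0$ is minimal.

\begin{lemma}\label{l:frame}
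With this choice,
\begin{equation}\label{frame}
\Big|\int_\Sigma k(\omega)\,\omega\Big|\le C\sigma .
\end{equation}
If $u\to p\in\cP$ in $L^2(S)$ and $\eps\to0$, then the slit tends to that of $p$, $v\to p$ and $\sigma\to0$.
\end{lemma}

\begin{proof}
By \eqref{green} with $\psi=|X|^3U_{1/2}$ we have $2M_0=-\int_S(c_nu+h)U_{1/2}$, where $c_n>0$. This expression is continuous in $u$, $h$ and the axis. For $u=p$ and $h=0$ it vanishes only at the axis of $p$, which proves the second claim.

Differentiating it with respect to the axis gives $\int_S(c_nu+h)z_iU_{-1/2}=0$. The contributions of $w$ and $h$ are $O(\sigma)$. In $v$, only the term containing $U_{1/2}$ contributes. Green's formula on the half-sphere, for the harmonic polynomials $z_i$ and $rk-r^3\Delta k/6$, shows that this contribution is a nonzero multiple of $\int_\Sigma kz_i$.
\end{proof}

\section{Stretching along the edge}\label{s:id}
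Let $K$ be a subspace of $\R^{n-1}$ of codimension $\rho$, and write $z=(z',z'')\in K^\perp\times K$. Let $Z=z''\cdot\nabla_{z''}$, $d_K^2=|z'|^2+r^2$, and
\[
\cB_K(\phi)=\int_S\Big(|\nabla_{z''}\phi|^2-\tfrac12\phi^2\Delta_{z''}|X|^{-\beta}\Big).
\]
This is the weak form of $-\int_S\phi\,\Delta_{z''}\phi$. Here and below we use that $\int_S\operatorname{div}V=0$ for vector fields $V$ of degree $-n$.

\begin{lemma}\label{l:poh}
Every approximate solution satisfies
\begin{equation}\label{poh}
\frac{7+\rho}2\cF(u)+\cB_K(w)+\frac85(\Delta_{z''}b)\,M_3^-+\beta\int d_K^2\hat P\,d\mu=O\big(\|k\|M_2+\eps\|ZP\|+\eps\sigma\big).
\end{equation}
\end{lemma}

\begin{proof}
On $S$, set $q=\beta|z''|^2-\dim K=7+\rho-\beta d_K^2$ and $T=Z-q/2$. Since $[\Delta,Z]=2\Delta_{z''}$, integration by parts gives $\cF(\phi,T\phi)=\cB_K(\phi)$ for smooth $\phi$. So the derivative of $\cF$ along the flow of $T$ is $2\cB_K$, on all of $H^1(S)$. This flow preserves both the constraint and the slit. Therefore $\cB_K(u)=\int_Sh\,Tu$ and $\cB_K(v)=0$.

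Polarization gives $2\cB_K(v,\phi)=-\int_S\phi\,\Delta(Tv)$ for smooth $\phi$ supported away from the slit. Both sides are continuous in $\phi\in L^2$, because $v$ is polynomial in $z$. Taking $\phi=w$ and using \eqref{green}, we obtain
\[
\cB_K(w)+2\cS(Zv)-(7+\rho)\cS(v)+\beta\int d_K^2\hat P\,d\mu=\int_Sh\,Tw=O(\eps\sigma).
\]
Next, $-2\cS(v)=\int_Shv=\cF(u)+O(\eps\sigma)$ by \eqref{EL}. Finally, $Zv$ and $v_{ZP}$ have the same trace on $S'$, and
\[
(ZP)^*-Z(P^*)=\tfrac45(\Delta_{z''}b)\,x^3+\tfrac43(\Delta_{z''}k)\,x^2 .
\]
Hence \eqref{crit} gives $2\cS(Zv)=\frac85(\Delta_{z''}b)M_3^-+O(\|k\|M_2+\eps\|ZP\|)$.
\end{proof}

For $K=\R^{n-1}$ we write $\cB=\cB_K$ and $\cB_1(\phi)=\cB(\phi)+\frac\beta2\cF(\phi,r^2\phi)$. By \eqref{energy} with $\chi=r^2$, the identity becomes
\begin{equation}\label{poh1}
\frac72\cF(u)+\cB_1(w)+\frac85(\Delta b)M_3^-+2\beta\int_{x>0}x^2P\,d\mu=O\big(\|k\|M_2+\eps\|ZP\|+\eps\sigma\big).
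\end{equation}

\begin{lemma}\label{l:coer}
Let $w^\perp=w-E\Pi_4m$. Then $\cB_1(w)\ge c\|w^\perp\|_*^2-C\sigma(M_1+\eps)$.
\end{lemma}

\begin{proof}
The form $\cB_1$ is invariant under rotations of $z$, and $\cB_1(\phi)\ge c\|\phi\|_*^2-C\|\phi\|^2$. So it is coercive on $\ker\Pi_N$ for some $N=N(n)$, and it suffices to treat $\Pi_Nw$. Write $\Pi_Nw=\phi_0+\phi_1$, with $\phi_0=E\Pi_Nm$ and $\phi_1=\Pi_N(w-Em)$.

Lemma~\ref{l:lin} gives $[\phi_1]^2\le C\sigma(M_1+\eps)$. Hence, by \eqref{nash},
\[
\cB_1(\phi_1)\ge c\|\phi_1\|_*^2-C\sigma(M_1+\eps).
\]

Next, $\cF(\phi_0,r^2\phi_0)=0$. With $H=H_{\Pi_Nm}$ we have $\Delta(rH_r)=2H_{rr}=-2\Delta_zH$. Green's formula on the half-sphere and \eqref{Dpos} then give
\[
\cB_1(\phi_0)=\frac2\pi\int_\Sigma\Pi_Nm\,D\Pi_Nm\ge c\|\phi_0-E\Pi_4m\|_*^2 .
\]

It remains to bound the mixed terms. Integrating by parts,
\[
\cF(\phi_0,r^2\phi_1)+\cF(\phi_1,r^2\phi_0)=\cF(\phi_0,r^2w)+\cF(w,r^2\phi_0)=O(\sigma M_1+\sigma\eps).
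\]
Also, $\cB(\phi_0,\phi_1)=\int_S(w-Em)\,\Phi\,U_{-1/2}$, where $\Phi(z,r)$ is smooth on the closed half-sphere and of size $O(\sigma)$ with its derivatives. Modulo $\cV$ we have $\Phi U_{-1/2}=\Delta(\Psi U_{-1/2})$, where $\Psi$ solves a Dirichlet problem on the half-sphere. Thus $\Psi/r=A(\omega)+O(\sigma r)$, and we may take $A$ orthogonal to the cubics. As in Lemma~\ref{l:lin},
\[
\cB(\phi_0,\phi_1)=-2\int(\Psi/r-A)\,d\mu+O(\sigma\eps)=O(\sigma M_1+\sigma\eps).\qedhere
\]
\end{proof}

\section{Isolation of the half-space solutions}\label{s:iso}
The distance from the planar solution is measured by
\[
\tau=\|\ell\|+\|b\|^{1/2}+\|k\|^{1/3}+\sigma^{1/4}.
\]

\begin{proposition}\label{p:first}
Let $n\ge3$. If $u$ is an approximate solution with $\cF(u)\ge0$, and $\dist(u,\cP)+\eps$ is small enough, then
\[
\|k\|\le C\tau\sqrt\sigma,\qquad\sigma^{5/2}\le C\tau^2\eps,\qquad\cF(u)+\|w^\perp\|_*^2+\tau^2M_3\le C\tau\eps .
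\]
\end{proposition}

\begin{proof}
It suffices to prove the bounds along a subsequence of any sequence with $u\to p\in\cP$, $\eps\to0$ and $\sigma>0$. Set $s=\sqrt\sigma/\tau$, so that $s\le\sigma^{1/4}\le\tau$. We may assume that one of the following holds:
\[
\text{(a)}\ \ s/\tau\to0;\qquad\qquad\text{(b)}\ \ s/\tau\text{ has a positive limit.}
\]
In case (b) we have $\tau\to0$. Whenever $\tau\to0$, the limit of $\alpha$ is positive.

\smallskip\noindent\emph{Step 1. Signs.}
Testing the equation for $w$ in $\{y>0\}$ with $y$ times a cutoff bounds averages of $w|_{y=0}$ by solid integrals. So $f\ge0$ and Lemma~\ref{l:lin} imply
\begin{equation}\label{weakpos}
\int P(\omega,\varrho\xi)\,\chi(\omega,\xi)\,d\omega\,d\xi\ge-C_\chi\,\sigma/\varrho
\end{equation}
for small $\varrho$ and $0\le\chi\in C_c^\infty(\Sigma\times(0,\infty))$. For $\varrho=s$ this gives $\int k\chi\ge-C_\chi\tau^2s$. Since $k$ is odd, $\|k\|\le C\tau^2s$, which is the first claim.

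In case (a) we have
\[
\alpha x^2+\ell x+b\ge-o(\tau^2)\ \text{ on }S',\qquad\Delta b\ge c\tau^2 .
\]
If $\tau\not\to0$, this follows from $v\to p$. If $\tau\to0$, use \eqref{weakpos} with $\varrho=\tau$. It shows that the limit $\alpha_0\xi^2+\ell_0\xi+b_0$ of $\alpha\xi^2+\ell\xi/\tau+b/\tau^2$ is nonnegative for $\xi>0$, hence everywhere by parity. Since $\|\ell_0\|+\|b_0\|^{1/2}=1$, we get $b_0\ne0$, and both bounds follow.

In case (b), for every $A>0$ we have $x^2P\ge A\tau^2x^3-C_A\tau^5$ when $x>0$. Here $\sigma\tau^5\simeq\sigma^2s$.

In both cases, \eqref{crit} now gives
\[
\frac85(\Delta b)M_3^-+2\beta\int_{x>0}x^2P\,d\mu\ge c\tau^2M_3-C\big(\|k\|M_2+\sigma^2s+\tau\eps\big).
\]
By Young's inequality, $\|k\|M_2+\sigma M_1\le\eta\tau^2M_3+C_\eta\sigma^2s$ for every $\eta>0$. So \eqref{poh1} and Lemma~\ref{l:coer} yield
\begin{equation}\label{almost}
\cF(u)+\|w^\perp\|_*^2+\tau^2M_3\le C(\sigma^2s+\tau\eps).
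\end{equation}
It remains to show that $\sigma^2s\le C\tau\eps$. Suppose instead that $\tau\eps=o(\sigma^2s)$.

\smallskip\noindent\emph{Step 2. A family of planar solutions.}
Now $\eps=o(\sigma^2)$, $\|w^\perp\|_*=o(\sigma)$ and $M_3\le C\sigma s^3$. By Lemma~\ref{l:lin}, the weak limit $\mathsf m$ of $m/\sigma$ has no components of degree $\ge5$. By \eqref{crit} it has none of degree $1$ or $3$. Thus $\mathsf m$ is a quartic form of total mass one.

Rescale $u,v,w$ by $\phi\mapsto\sigma^{-1}s^{1/2}\phi(\omega,s\xi)$, where $(\omega,\xi)\in\Sigma\times\mathbb C$. The rescaled $v$ converge to $\mathsf v=\sum a_\nu(\omega)U_\nu(\xi)$, where
\[
(a_{1/2},a_{3/2},a_{5/2},a_{7/2})=\lim\tau^{-2}(k/s,\ b,\ \ell s,\ \alpha s^2).
\]
By \eqref{energy} with $\chi=1$, the $\xi$-gradients of the rescaled $w$ are bounded in $L^2$. Let $\mathsf w$ be a weak limit and $\mathsf u=\mathsf v+\mathsf w$. For a.e.\ $\omega$, the function $\mathsf u(\omega,\cdot)$ is harmonic off the real axis and has Cauchy data $\mathsf f,\mathsf g\ge0$ on it.

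The rescaled measures $\mu/\sigma$ converge to the measure $\mu_\infty$ built from $\mathsf f,\mathsf g$. There is no concentration at $\xi=0$, since the traces are bounded in $L^2(\Sigma;L^4_{\rm loc})$. The moments of order at most two converge, because the third ones are bounded. The cubic term on the right of \eqref{energy} disappears in case (a) and is nonpositive in case (b). Lower semicontinuity therefore gives
\[
\int_\Sigma\int_{\mathbb C}|\nabla_\xi\mathsf w|^2+2\int\sgn(\xi)\,\hat{\mathsf P}\,d\mu_\infty\le0,\qquad\text{where }\ \hat{\mathsf P}=\lim\frac s\sigma\hat P(\omega,s\xi).
\]
Integrating by parts in $\xi$, the left side equals $2\int_\Sigma\int_\R\mathsf f\,\mathsf g$. There is no term at infinity, by Poincar\'e's inequality and because the averages of $|\mathsf w|$ on large annuli tend to zero (Lemma~\ref{l:lin}). So $\mathsf u(\omega,\cdot)$ is an entire planar solution for a.e.\ $\omega$.

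Write $\mathsf u(\omega,\cdot)=\operatorname{Re}F_\omega$ in the upper half-plane. On the real axis $F_\omega'=\mathsf f'+i\mathsf g$, so $(F_\omega')^2$ is real there. By reflection and polynomial growth, it is a polynomial. For a.e.\ $\omega$ we can thus normalize $F_\omega$ so that, near infinity,
\[
F_\omega(\xi)=\sum_{\nu=1/2,\,3/2,\dots}\big(a_\nu\xi^\nu+c_\nu\xi^{-\nu}\big),
\]
with $a_\nu=0$ for $\nu>7/2$. Green's formula gives
\begin{equation}\label{mom}
\mathsf m_\nu:=\int_\R(\mathsf g\,U_\nu-\mathsf f\,g_{U_\nu})=\pi\nu c_\nu,\qquad\mathsf m_{1/2}=\mathsf m .
\end{equation}
In Steps 3 and 4 we show that the contact set of $\mathsf u(\omega,\cdot)$ is $(-\infty,t(\omega)]$, where $t$ is linear, and that $\mathsf f'\ge0$.

\smallskip\noindent\emph{Step 3. Case (a).}
Here $a_{5/2}=a_{7/2}=0$ and $0\le a_{3/2}\not\equiv0$. Hence $F_\omega=a_{3/2}(\xi-t)^{3/2}$, with
\[
t=-\frac{2a_{1/2}}{3a_{3/2}},\qquad\mathsf m=\frac\pi{12}\frac{a_{1/2}^2}{a_{3/2}}.
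\]
So $a_{3/2}$ divides $a_{1/2}^2$. If $a_{3/2}$ has rank at least two, it is irreducible over $\R$, and $t$ is linear. If $a_{3/2}=cz_1^2$, then $a_{1/2}=z_1Q$ for a quadratic form $Q$. The third moment of $\mu_\infty$ is finite and comparable to $\int_\Sigma|Q|^5/|z_1|^3$. Thus $z_1$ divides $Q$, and $t$ is again linear.

\smallskip\noindent\emph{Step 4. Case (b).}
The coefficient of $\xi^{-2}$ in $(F_\omega')^2$ vanishes, that is, $\sum\nu a_\nu\mathsf m_\nu=0$. Passing to the limit in \eqref{crit}, with $\eps=o(\tau^8)$, gives $\int_\Sigma a_\nu\mathsf m_\nu=0$ for $\nu\le5/2$. Therefore $I=\sum a_\nu\mathsf m_\nu$ has zero integral on $\Sigma$.

Let $\tilde F(\xi)=-i\,\overline{F_{-\omega}(-\bar\xi)}$. Its coefficients at infinity are $a_\nu(\omega)$ and $(-1)^{\nu-1/2}c_\nu(-\omega)$. Its Cauchy data satisfy
\[
\tilde{\mathsf f}'(\xi)=\mathsf g_{-\omega}(-\xi)\ge0,\qquad\tilde{\mathsf f}\ge0,\qquad\tilde{\mathsf g}(\xi)=\mathsf f_{-\omega}'(-\xi).
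\]
An integration by parts gives $\int\tilde{\mathsf f}\tilde{\mathsf g}=\int\mathsf f_{-\omega}\mathsf g_{-\omega}=0$. Green's formula gives $\int(\mathsf g\tilde{\mathsf f}-\mathsf f\tilde{\mathsf g})=I(\omega)+I(-\omega)$. Hence
\[
\int_{\operatorname{Im}\xi>0}|F_\omega'-\tilde F'|^2=\int_\R(\mathsf f-\tilde{\mathsf f})(\mathsf g-\tilde{\mathsf g})=I(\omega)+I(-\omega)-2\int_\R\mathsf g\tilde{\mathsf f}.
\]
Integrating over $\Sigma$, we find $F_\omega'=\tilde F'$ for a.e.\ $\omega$. So $\mathsf f'\ge0$, and the contact set is a half-line $(-\infty,t(\omega)]$.

For $t'\in\R$, expand $F_\omega$ in powers of $\xi-t'$. The coefficient of $(\xi-t')^{-1/2}$ is
\[
Q(\omega,t')=\frac2\pi\mathsf m(\omega)+\sum_\nu\binom{\nu}{\nu+1/2}a_\nu(\omega)\,t'^{\,\nu+1/2}.
\]
This is a quartic form in which $t'^4$ has a positive coefficient. By \eqref{mom}, centered at $t'$, it is nonnegative, and for a.e.\ $\omega$ it vanishes exactly at $t'=t(\omega)$. Its zero set has codimension one, so $Q$ is divisible by the square of an irreducible form that changes sign. A quadratic such factor would give two zeros for an open set of $\omega$. So the factor is linear, and $t$ is linear.

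\smallskip\noindent\emph{Step 5. Conclusion.}
Integrating $F_\omega'(\xi)\xi^{-1/2}$ around a large half-disc gives
\[
\frac\pi2a_{1/2}=\int_\R\big(\mathsf f'\xi_-^{-1/2}-\mathsf g\,\xi_+^{-1/2}\big).
\]
Thus $a_{1/2}\,t<0$ a.e.\ on $\{t\ne0\}$. On the other hand, \eqref{frame} gives $\int_\Sigma a_{1/2}\,t=0$. So $t=0$ and $\mathsf m=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iso}]
For a homogeneous solution we have $\eps=\cF(u)=0$. By Proposition~\ref{p:first}, $\sigma=0$. Then $w=0$ and $u\in\cP$. The last statement holds because the set of blow-ups at a point is connected.
\end{proof}

\section{A \L ojasiewicz inequality}\label{s:loj}
\begin{proposition}\label{p:loj}
Let $3\le n\le6$. There is $\gamma_0\in(0,1)$ such that $\cF(u)\le\eps^{1+\gamma_0}$ for every approximate solution for which $\dist(u,\cP)+\eps$ is small enough.
\end{proposition}

We argue by contradiction. Take a sequence with $u\to p\in\cP$, $\eps\to0$ and $\cF(u)>\eps^{1+o(1)}$. Note that $\eps>0$, since $\cF(u)=\int_Shu$. Along the sequence we write
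\begin{itemize}
\item $A\lessapprox B$, or $A=\tO(B)$, if for every $\eta>0$ eventually $|A|\le\eps^{-\eta}B$;
\item $A\ll B$ if for some $c>0$ eventually $|A|\le\eps^cB$.
\end{itemize}
For functions, these relations are meant uniformly. For two positive sequences, after passing to a subsequence, either $A\ll B$ or $B\lessapprox A$. We set $\theta=\eps^\eta$, where $\eta>0$ is small compared with the exponents $c$ obtained up to that point.

\subsection{The approximate kernel}
Proposition~\ref{p:first} gives
\begin{equation}\label{basic}
1\lessapprox\tau,\qquad M_3+\|w^\perp\|_*^2+\sigma^{5/2}\lessapprox\eps,\qquad\|k\|\le C\sqrt\sigma,\qquad\|w\|_*\lessapprox\sqrt\eps+\sigma .
\end{equation}
We have $u-v_{P-k}\ll1$ in $L^1$. By interpolation with the $C^{1,1/2}$ bounds, the same holds in $C^1$ on the closed upper half-sphere. Consequently
\begin{equation}\label{C1}
\alpha x^2+\ell x+b\ge-\eps^c\ \text{ on }S',\qquad|x|^{1/2}\hat P\ll1\ \text{ on }\operatorname{supp}\mu .
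\end{equation}
Diagonalize $b$. We may assume that each eigenvalue is either $\ll1$, or positive and $\gtrapprox1$. Let $K$ be spanned by the eigenvectors of the first kind. By \eqref{C1}, $\ell^2\le C(|b|+\eps^c)$ on $\Sigma$. Hence $\rho\ge1$ and $\|ZP\|\ll1$.

\subsection{Expansion along the edge}
For $\omega=(\omega',\omega'')\in\Sigma$, define the length
\[
L(\omega)=\eps+\big(|\ell|+|b|^{1/2}+|\nabla b|+|k|^{1/3}+|\nabla k|^{1/2}+|\nabla^2k|\big)(\omega).
\]
It is even, and it satisfies
\[
|\omega'|\lessapprox L(\omega)\le C|\omega'|+\eps^c,\qquad L(\omega_1)\le C\big(L(\omega_2)+|\omega_1-\omega_2|\big).
\]
The size of $w$ at this scale is measured by
\[
\delta(\omega)^2=L^{-7/2}\avg_{B_{RL}(\omega)}|w|+\eps L^{-3/2}.
\]
We call a point of $S'$ \emph{near} if $|x|\le c_1L(\omega)|z|$, and \emph{far} otherwise. Write the near part of $\mu$ as $\mu_\omega\,d\omega$, and set
\[
m_0(\omega)=\int d\mu_\omega,\qquad J(\omega)=\int d_K^2\hat P\,d\mu_\omega .
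\]
The constants $R$ and $c_1$ are fixed in the next lemma.

We use the following result of \cite{ACS,DS}; see also \cite{KPS}. If a solution is close enough to $U_{3/2}$ in $B_1$, then its contact set in $B_{1/2}$ is $\{x\le t(z)\}$, with uniform $C^N$ bounds on $t$ for every $N$. Moreover, let $d$ be the signed distance in $\{y=0\}$ to the graph of $t$, and $\xi=d+iy$. At each free boundary point, $u/U_{1/2}(\xi)$ has Taylor expansions of every order in $(z,x,|\xi|)$, with uniform bounds.

\begin{lemma}\label{l:cell}
There are positive constants $R,c_1,\delta_0$ and real constants $c_2,\dots,c_5$ with the following properties. At every $\omega$,
\[
m_0\le C(1+\delta^2)L^4,\qquad J\lessapprox(1+\delta^2)L^9 .
\]
If $\delta(\omega)\le\delta_0$, then $b(\omega)\ge cL^2$, and the contact set on the segment $\{z=\omega,\ |x|\le c_1L\}$ is $\{x\le t\}$. In this case there is $\tilde k(\omega)$ such that
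\begin{gather*}
k\lessapprox\delta L^3,\qquad\tilde k\lessapprox\delta^2L^3,\qquad t=-\frac{2k}{3b}+\tO(\delta^2L),\qquad\int|x|^3d\mu_\omega\ge c\,b|t|^5,\\
m_0=\frac\pi{12}\frac{k^2}b+c_2\frac{\ell k^3}{b^3}+\frac\pi6\frac{k\tilde k}b+\tO(\delta^4L^4),\\
J=|\omega'|^2\Big(c_3\frac{k^3}b+c_4\frac{\ell k^4}{b^3}+c_5\frac{k^2\tilde k}b\Big)+\tO(\delta^5L^9).
\end{gather*}
\end{lemma}

\begin{proof}
Replace $u$ by $L^{-7/2}u(\omega+L\,\cdot)$. Then $P$ becomes a cubic polynomial with bounded coefficients, while $w$ and $h$ are $O(\delta^2)$ in $L^1(B_R)$. The first two bounds follow from the interior Lipschitz estimate.

Suppose that the bound $b\ge c$ fails for all choices of $R$ and $\delta_0$. In the limit we find a global solution of the form \eqref{vP}, with a non-homogeneous $P$ and $b(0)=0$. The conditions $f,g\ge0$ force $k\equiv0$ and $b\ge0$, and then $\nabla b(0)=0$ and $\ell(0)=0$. This contradicts the definition of $L$.

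So, for small $\delta_0$, the regularity result applies in a fixed ball, which determines $c_1$. There $f=(x-t)_+^{3/2}G$ with $G\ge c$, and $g\ge c(t-x)_+^{1/2}$. This gives the bound on the third moment. Testing \eqref{green} with a cutoff of $U_{1/2}$ gives $\int t^2\le C\delta^2$. By interpolation, and since $\delta^2\ge c\eps$, we get $\|t\|_{C^2}\lessapprox\delta$.

On the line $z=0$, write the Taylor polynomial of $G$ as $G_0+G_1x+\cdots$. On $[x_0,2x_0]$, with $x_0=\delta^\eta$, the function $x^{-1/2}f=x(1-t/x)^{3/2}G$ equals a Laurent polynomial of degree depending on $\eta$, up to $O(\delta^{3-C\eta})$. It also equals $P+x^{-1/2}w$, and $w=O(\delta^{2-C\eta})$ there by interior estimates. Comparing coefficients, with $\eta$ arbitrary, we get
\begin{equation}\label{match}
-\tfrac32tG_0+\tfrac38t^2G_1=k+\tilde k,\qquad G_0-\tfrac32tG_1=b+\tO(\delta^2),\qquad G_1=\ell+\tO(\delta).
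\end{equation}
The first equation defines $\tilde k$, and $\tilde k=\tO(\delta^2)$. Up to $\tO(\delta^3)$, it is the constant term in the Laurent expansion of $x^{-1/2}w$.

In each plane normal to the free boundary, the Laplace equation reduces the expansion of $u+u_h$ to
\[
A_1U_{3/2}(\xi)+A_2U_{5/2}(\xi)-\tfrac14A_1(\Delta d)|\xi|^2U_{1/2}(\xi)+O\big(|\xi|^3U_{1/2}(\xi)\big).
\]
Since $\|t\|_{C^2}\lessapprox\delta$, between $0$ and $t$ the data $f,g$ agree with those of the planar function
\[
\operatorname{Re}\big[(\zeta-t)^{3/2}(G_0+G_1\zeta)\big],
\]
up to a factor $1+\tO(\delta^2)$. The radial projection onto $S'$ contributes another such factor. By \eqref{mom}, the moments of the planar function are $\mathsf m_{j+1/2}=t^{j+2}(\gamma_jG_0+\gamma_j'tG_1)$. The constants do not depend on the sign of $t$, and $\gamma_0=3\pi/16$. Moreover,
\[
m_0=\mathsf m_{1/2}+\tO(\delta^4),\qquad\int\hat P\,d\mu_\omega=k\,\mathsf m_{1/2}+b\,\mathsf m_{3/2}+\ell\,\mathsf m_{5/2}+\tO(\delta^5).
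\]
Now solve \eqref{match} for $t,G_0,G_1$ and substitute. Scaling back, with $d_K^2=|\omega'|^2+O(x^2)$, gives the formulas.
\end{proof}

The explicit terms without $\tilde k$ are even in $m_0$ and odd in $J$. Set $\bar\delta(\omega)=\max\{\delta(\omega),\delta(-\omega)\}$. Using the first two bounds of the lemma where $\bar\delta>\delta_0$, we obtain at every point
\begin{equation}\label{parity}
m_0(\omega)-m_0(-\omega)\lessapprox\bar\delta^3L^4,\qquad J(\omega)+J(-\omega)\lessapprox\bar\delta^4L^9 .
\end{equation}
For $0\le a<\min\{\rho,2\}$ we have
\begin{equation}\label{hardy}
\int_\Sigma\bar\delta^4L^{9-a}\lessapprox\int_S\frac{w^2}{|z'|^a}+\eps^2\le C\|w\|_*^2+\eps^2 .
\end{equation}
The first inequality follows from Fubini's theorem on each of the $O(|\log\eps|)$ dyadic level sets of $L$. The second is Hardy's inequality. Similarly, \eqref{green} with $\psi=\chi(d_K/s)U_{1/2}$ on $S$ gives
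\begin{equation}\label{tube}
\mu(\{d_K\le s\})\le Cs^{(\rho-1+a)/2}\big(\|w\|_*+\eps\big).
\end{equation}

At far points, $|\hat P|\le C|x|^3$ and $d_K+|\omega'|\lessapprox|x|$. Split them at $|x|=\theta$, and use \eqref{C1} where $|x|\ge\theta$. This shows that the far part of $\int d_K^2\hat P\,d\mu$ is $\ll\eps$. So \eqref{poh} implies
\begin{equation}\label{key}
\eps\lessapprox\big(-\cB_K(w)\big)_++\Big|\int_\Sigma J\Big|+\sigma^{5/6}\eps^{2/3},
\end{equation}
where we used $\|k\|M_2\le C\sigma^{5/6}M_3^{2/3}$.

\subsection{Proof of Proposition~\ref{p:loj}}
\emph{Step 1. We have $\eps\lessapprox\sigma^2$.}
Otherwise $\sigma^2\ll\eps$. Then \eqref{nash} and \eqref{basic} give $\|w\|^2\ll\eps$. By \eqref{parity}, and \eqref{hardy} with $a=0$, every term on the right of \eqref{key} is $\ll\eps$. This is impossible. From now on,
\[
\sigma^{5/2}\lessapprox\eps\lessapprox\sigma^2,\qquad\|w\|_*\lessapprox\sigma,\qquad M_3\lessapprox\sigma^2 .
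\]
We take $a=1.9$ if $\rho\ge2$, and $a=1/2$ if $\rho=1$.

\smallskip\noindent\emph{Step 2. The profile of $m$.}
On $\Sigma_\theta=\{|\omega'|\ge\theta\}$ we have $\delta^2\lessapprox\sigma\theta^{-C}$, so the expansions of Lemma~\ref{l:cell} hold there. If $K\ne\{0\}$, then $k\lessapprox\delta L^3$ and \eqref{hardy} give
\begin{equation}\label{dim}
\avg_{\{\theta\le|\omega'|\le2\theta\}}k^4\lessapprox\sigma^2\theta^{3+a-\rho}\ll\sigma^2,
\end{equation}
because $\rho\le n-2\le4$. Thus $k(0,z'')\ll\sqrt\sigma$. Set
\[
k_*=k-k(0,z''),\qquad b_*=b(z',0),\qquad m_*=\frac\pi{12}\frac{k_*^2}{b_*}.
\]
Then $|\nabla^jm_*|\lessapprox\sigma|\omega'|^{-j}$. Hence $|\nabla^jH_{m_*}|\lessapprox\sigma d_K^{-j}$.

By \eqref{tube} and the bound on $M_3$, the mass of $m$ outside $\Sigma_\theta$ is $\ll\sigma$. The same holds for the far part of $\mu$ over $\Sigma_\theta$. So Lemmas~\ref{l:cell} and~\ref{l:lin} give
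\begin{equation}\label{profile}
|m-m_*|(\Sigma)\ll\sigma,\qquad[w-Em_*]\ll\sigma .
\end{equation}
Decrease $\eta$. For $\omega\in\Sigma_\theta$ and $x\simeq\theta^3$, interior estimates and \eqref{profile} yield
\[
x^{-1/2}w(\omega,x,0)=\frac2\pi\Big(\frac{m_*}x-Dm_*\Big)+\tO(\sigma\theta).
\]
Repeating on this interval the comparison of coefficients that gave \eqref{match}, we get
\begin{equation}\label{ktilde}
\tilde k+\frac2\pi Dm_*\ll\sigma\qquad\text{on }\Sigma_\theta .
\end{equation}
We also note that
\begin{equation}\label{nondiv}
\sqrt\sigma\lessapprox\min_{t\text{ linear}}\|k_*-b_*t\| .
\end{equation}
Otherwise \eqref{frame}, tested with the minimizing $t$, would give $\|t\|\ll\sqrt\sigma$. Then $\|k_*\|\ll\sqrt\sigma$ and $m_*\ll\sigma$. This contradicts \eqref{profile}, since $m(\Sigma)=\sigma-\eps$.

\smallskip\noindent\emph{Step 3. The case $\rho\ge2$.}
By \eqref{crit},
\[
\int_\Sigma k_*\,dm=O\big(\sqrt\sigma(\eps+M_2)\big)\ll\sigma^2 .
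\]
We compute this integral in a second way, using $|k_*|\le C\sqrt\sigma|\omega'|$. Split the far part at $|x|=s:=\sigma^{0.22}$. By \eqref{tube}, it contributes
\[
\tO\big(\sqrt\sigma\,(M_3s^{-2}+\sigma s^{2.45})\big)\ll\sigma^2 .
\]
Since $k_*$ is odd, \eqref{parity} and \eqref{hardy} bound the near part over $\Sigma\setminus\Sigma_\theta$ by
\[
\sqrt\sigma\int_{\Sigma\setminus\Sigma_\theta}\bar\delta^3L^5\le\sqrt\sigma\Big(\int_\Sigma\bar\delta^4L^{7.1}\Big)^{3/4}\Big(\int_{\Sigma\setminus\Sigma_\theta}L^{-1.3}\Big)^{1/4}\ll\sigma^2 .
\]
Over $\Sigma_\theta$, the even terms of $m_0$ contribute nothing. By \eqref{ktilde}, the rest equals $-\frac4\pi\int_\Sigma m_*Dm_*$, up to an error $\ll\sigma^2$.

Thus $\int_\Sigma m_*Dm_*\ll\sigma^2$. As $m_*$ is even, \eqref{Dpos} gives a quartic form $Q$ with $\|k_*^2-b_*Q\|\ll\sigma$. A linear change of variables, of distortion $\tO(1)$, turns $b_*$ into $|z'|^2$. This polynomial is irreducible over $\R$. By compactness, cubic forms therefore satisfy
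\[
\dist\big(k^2,(|z'|^2)\big)\ge c\,\dist\big(k,(|z'|^2)\big)^2,
\]
where $(|z'|^2)$ denotes the multiples of $|z'|^2$ of the relevant degree. This contradicts \eqref{nondiv}.

\smallskip\noindent\emph{Step 4. If $\rho=1$, then $\eps\ll\sigma^2$.}
Now $b_*=\beta_1z_1^2$ and $z_1$ divides $k_*$. So $m_*$ is a quartic form and $Dm_*=0$. The harmonic polynomials $H_{m_*}$ and $\Delta_{z''}H_{m_*}$ are orthogonal, so $\cB_K(Em_*)=0$. By \eqref{nash} and \eqref{profile}, $\|w-Em_*\|\ll\sigma$. Hence $(-\cB_K(w))_+\ll\sigma^2$.

The integral of $J$ over $\Sigma_\theta$ is $\ll\sigma^2$, by Lemma~\ref{l:cell} and \eqref{ktilde}. Over the complement it is $\tO(\theta^{1/2}\sigma^2)$, by \eqref{parity} and \eqref{hardy}. The claim follows from \eqref{key}.

\smallskip\noindent\emph{Step 5. If $\rho=1$, then $\eps\ll\sigma^2$ is impossible.}
By \eqref{nondiv}, $|\partial_1k|\gtrapprox\sqrt\sigma$ on at least half of the sphere $\Sigma\cap K$. The weak maximal inequality on this sphere gives such a point $\omega_0$ with
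\begin{equation}\label{typical}
\int_{S\cap B_s(\omega_0)}|\nabla_zw^\perp|^2+\int_{B_s(\omega_0)}|x|^3d\mu\lessapprox\eps s^{n-3}\qquad\text{for all }s\le1 .
\end{equation}
For $n=3$ this is just \eqref{basic}. Since $|\nabla_zE\Pi_4m|\le C\sigma r^{-1/2}$, it follows that
\[
\avg_{B_s(\omega_0)}|\nabla_zw|^2\lessapprox s^{-3}(\eps+\sigma^2s^2).
\]

Let $\bar\mu$ be the measure on $\{y=0\}$ with the same density as $\mu$. Fix a nonincreasing cutoff $\chi$, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. For $\varphi\in C_c^\infty(B_2)$, with $B_2\subset\R^{n-1}$, set
\[
N_s(\varphi)=s^{1-n}\int\varphi\Big(\frac{z-\omega_0}s\Big)\chi\Big(\frac{|x|}s\Big)d\bar\mu .
\]
If $\int\varphi=0$, write $\varphi$ as a divergence. Apply \eqref{green} to $\varphi(\frac{z-\omega_0}s)\chi(\frac rs)U_{1/2}$ and integrate by parts in $z$. This gives
\begin{equation}\label{osc}
N_s(\varphi)\lessapprox\|\varphi\|_{C^3}\big(\sqrt\eps+\sigma s\big).
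\end{equation}
For $\varphi\ge0$ we have $N_s(\varphi)\le N_{2s}(2^{n-1}\varphi(2\,\cdot))$. Summing \eqref{osc} over dyadic scales, we get $\bar\mu(B_s(\omega_0))\lessapprox\sigma s^{n-1}$ for $s\ge\eps$.

Let $\Omega(s)=s^{1/2}\avg_{B_s(\omega_0)}|w|$. In $B_{s/2}(\omega_0)$, split $w$ into the potential of the localized sources and a harmonic function vanishing on the slit. The first is estimated in $L^1$ by duality, and the second vanishes like $r^{1/2}$. Thus, for small $q>0$,
\[
\Omega(qs)\le Cq\,\Omega(s)+C_q\big(s^{1-n}\bar\mu(B_s(\omega_0))+\eps\big).
\]
Iterating, $\Omega(s)\lessapprox\sigma$ for $s\ge\eps$. Therefore
\begin{equation}\label{deltasmall}
\delta(\omega)^2\lessapprox\sigma L(\omega)^{-4}\qquad\text{whenever }|\omega-\omega_0|\lessapprox L(\omega)\ll1 .
\end{equation}
Set $L_0=L(\omega_0)$, which is $\ll1$. There are two cases.

Suppose first that $L_0\le\sigma^{1/4}/\theta$. Let $s=\sigma^{1/4}/\theta^2$, and consider the points of $\Sigma\cap B_{2s}(\omega_0)$ with $z_1\ge s$. There $s\lessapprox L\le Cs$ and $\delta^2\lessapprox\theta^8$. On half of this set $|k|\gtrapprox\sqrt\sigma\,s$, and so $|t|\gtrapprox\sqrt\sigma/s=\theta^4s$. By Lemma~\ref{l:cell},
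\[
\int_{B_{3s}(\omega_0)}|x|^3d\mu\gtrapprox s^{n-2}\,s^2\,(\sqrt\sigma/s)^5=\theta^4\sigma^2s^{n-3}.
\]
For small $\eta$, this contradicts \eqref{typical} and $\eps\ll\sigma^2$.

Suppose next that $L_0>\sigma^{1/4}/\theta$. Let $s=cL_0$, with $c$ a small constant. On $\Sigma\cap B_{4s}(\omega_0)$ we have $b\simeq L_0^2$ and $\delta\lessapprox\theta^2$. By Lemma~\ref{l:cell} and homogeneity, the density in $z$ of $\chi(|x|/s)\bar\mu$ on $B_{2s}(\omega_0)$ is $\frac\pi{12}k^2/b+\tO(\sigma\theta^2)$. All derivatives of $k^2/b$, at scale $s$, are $\tO(\sigma)$. So \eqref{osc} and interpolation give a constant $A$ with $k^2-Ab\ll\sigma L_0^2$ on $B_s(\omega_0)$.

On the line $z=\omega_0+z_1e_1$, $|z_1|\le s$, we have
\[
b=b(\omega_0)+\beta_1z_1^2,\qquad k=k_0+k_1z_1+O(\sqrt\sigma L_0^2),\qquad|k_1|\gtrapprox\sqrt\sigma .
\]
The coefficient of $z_1^2$ in $k^2-Ab$ gives $A\gtrapprox\sigma$. The constant term then gives $|k_0|\gtrapprox\sqrt\sigma L_0$. But the coefficient of $z_1$ gives $k_0k_1\ll\sigma L_0$. This contradiction completes the proof.\qed

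\section{Epiperimetric inequality and rate of convergence}\label{s:epi}
\begin{proof}[Proof of Theorem~\ref{t:epi}]
Let $\Pi$ be the projection of $L^2(S)$ on the polynomials of degree at most $3$. Fix $A$ such that $\cF(\phi)+A\|\Pi\phi\|^2\ge c_n\|\phi\|_{H^1}^2$. Let $u$ minimize
\[
\mathcal G(\phi)=\cF(\phi)+A\|\Pi(\phi-c)\|^2
\]
among the functions that are nonnegative on $S'$. Then $u$ is an approximate solution with $h=A\Pi(c-u)$. The map $c\mapsto u$ is Lipschitz from $L^2(S)$ to $H^1(S)$ and fixes $\cP$. So Proposition~\ref{p:loj} applies if $\delta$ is small.

Set $\Theta=\cF(c)-\mathcal G(u)$. By uniform convexity, $\eps^2+\|u-c\|_{H^1}^2\le C\Theta$. Hence
\[
\cF(c)\le C\Theta+\cF(u)\le C\Theta+C\Theta^{(1+\gamma_0)/2}.
\]
Since $W(c)\le1$, this gives $W(c)^{1+\gamma}\le C\Theta$, where $1+\gamma=2/(1+\gamma_0)$.

For a small $s_0>0$, let $c_\varrho=c+s_0(1-\varrho)(u-c)$ on $S$, and $\tilde c(X)=|X|^{7/2}c_{|X|}(X/|X|)$. This competitor is admissible. By convexity, $\cF(c_\varrho)\le\mathcal G(c_\varrho)\le\cF(c)-s_0(1-\varrho)\Theta$. Therefore
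\[
W(\tilde c)=\int_0^1\varrho^{\beta-1}\big(\cF(c_\varrho)+\varrho^2\|\partial_\varrho c_\varrho\|^2\big)d\varrho\le W(c)-\frac{s_0\Theta}{\beta(\beta+1)}+Cs_0^2\Theta .
\]
Choosing $s_0$ small concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:uniq}]
Let $u_t(X)=e^{7t/2}u(e^{-t}X)$, let $c_t$ be the homogeneous extension of $u_t|_S$, and let $W_t=W(u_t)\ge0$. Rescaling and normalizing $u$, we may assume that $\dist(c_0,\cP)<\delta/2$ and that $W_0$ is as small as we wish. Weiss' formula \cite{GP,CSV} reads
\[
-\frac d{dt}W_t=\beta\big(W(c_t)-W_t\big)+\|\partial_tc_t\|^2 .
\]
As long as $\dist(c_t,\cP)\le\delta$, Theorem~\ref{t:epi} and the minimality of $u_t$ give $W(c_t)-W_t\ge\kappa W_t^{1+\gamma}$. This also holds when $W(c_t)>1$, because $W_t$ is small. Hence
\[
-\frac d{dt}W_t\ge c\,W_t^{1+\gamma}\qquad\text{and}\qquad-\frac d{dt}W_t\ge c\,W_t^{\frac{1+\gamma}2}\|\partial_tc_t\| .
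\]
Integrating, $W_t\le Ct^{-1/\gamma}$ and $\|c_t-c_{t'}\|\le CW_t^{(1-\gamma)/2}$ for $t<t'$. So $c_t$ never leaves the $\delta$-neighborhood of $\cP$, and it converges to a nonzero limit at the stated rate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:cover}]
The two initial conditions in the previous proof persist when the center moves slightly within $\Lambda_{7/2}(u)$. So at all nearby points $X\in\Lambda_{7/2}(u)$ the rescalings converge, uniformly in $X$, to limits $p_X$ that depend continuously on $X$. By Theorem~\ref{t:iso}, these limits are half-space solutions.

Suppose that $X_j\ne Y_j$ are such points, that both sequences tend to $X$, and that $(Y_j-X_j)/|Y_j-X_j|\to\xi$. By upper semicontinuity, $p_X$ has frequency at least $7/2$ at $\xi$. So $p_X$ is invariant along $\xi$, and $\xi$ lies in its edge. Whitney's extension theorem now gives the hypersurface.
\end{proof}

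\end{document}
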